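\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the minimality property of entropy solutions in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract :} {\it The physical solution of a conservation law is usually recognized by the sign of its entropy production. Blaser and Rivi\`ere showed that, for a scalar law with uniformly convex flux, a weak solution whose total entropy production is minimal at all times must be the entropy solution. We derive their theorem from the Hopf--Lax formula and one integration by parts. The argument also shows that the entropy solution is indeed a minimizer, and that it is the only one on each fixed time interval.}

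\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{scl}
\left.
\begin{array}{rcll}
\partial_t u+\partial_x f(u)&=&0&\mbox{in }\R\times(0,T)\,,\\
u(\cdot,0)&=&u_0\,.&
\end{array}\right\}
\end{equation}
Throughout, $f\in C^2(\R)$ satisfies $f''\ge c>0$, and $u_0\in L^\infty(\R)$ has compact support. We write $S_\tau=\R\times(0,\tau)$. A \emph{weak solution} is a function $u\in L^\infty(S_T)$ such that
\begin{equation}\label{weak}
\int_{S_T}u\,\partial_t\psi+f(u)\,\partial_x\psi\,dx\,dt+\int_\R u_0\,\psi(\cdot,0)\,dx=0
\end{equation}
for all $\psi\in C_c^\infty(\R\times[0,T))$.

Weak solutions are far from unique. Oleinik \cite{Ol} selected one of them by the inequality
\begin{equation}\label{oleinik}
u(y,t)-u(x,t)\le\frac{y-x}{ct}\qquad\mbox{for a.e. }x<y\,,\ t>0\,.
\end{equation}
Kruzhkov \cite{Kr} selected the same one by a family of entropy inequalities. With $u\wedge a=\min\{u,a\}$, these say that the distribution
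\[
m_u(x,t,a)=\partial_t(u\wedge a)+\partial_x f(u\wedge a)
\]
is non-negative. The solution so selected is the \emph{entropy solution}, and we always denote it by $v$.

Let $\mathcal S$ be the set of weak solutions of (\ref{scl}) for which $m_u$ is locally a Radon measure in $S_T\times\R$, with positive and negative parts $m_u^\pm$. The entropy production of $u\in\mathcal S$ up to time $\tau$ is\footnote{The two expressions agree. The inequality $\ge$ is Fubini's theorem. For $\le$, the distribution $m_u(\cdot,a)$ depends continuously on $a$, so it is the limit of $h^{-1}m_u(\cdot\times(a,a+h))$ as $h\to0^+$. Now use the lower semicontinuity of the total variation and Fatou's lemma.}
\[
EP_\tau(u)=\int_\R|m_u(\cdot,a)|(S_\tau)\,da=|m_u|(S_\tau\times\R)\in[0,\infty]\,.
\]
Blaser and Rivi\`ere asked {\it whether this functional attains its minimum, and what its minimizers look like}. Their main result is the following partial answer.

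\begin{theorem1}\cite[Theorem 1]{BR}
Suppose that $u\in\mathcal S$ satisfies
\begin{equation}\label{minimality}
EP_\tau(u)\le EP_\tau(\tilde u)\qquad\mbox{for all }\tilde u\in\mathcal S\mbox{ and all }\tau\in(0,T)\,.
\end{equation}
Then $u$ is the entropy solution. In particular $m_u\ge0$ and (\ref{oleinik}) holds.
\end{theorem1}

In \cite{BR} the measure $m_u$ is assumed locally finite up to $t=0$. It makes no difference whether this is included in the definition of $\mathcal S$: we do not need it for $u$, and our only competitor is $v$, for which $m_v$ is finite. We prove a stronger statement, which settles both parts of the question.

\begin{theorem}\label{main}
The entropy solution $v$ belongs to $\mathcal S$, and $m_v$ is a finite measure. For every $u\in\mathcal S$ and every $\tau\in(0,T)$,
\begin{equation}\label{main_inequality}
EP_\tau(u)\ \ge\ EP_\tau(v)+m_u^-(S_\tau\times\R)\,.
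\end{equation}
If $EP_\tau(u)\le EP_\tau(v)$ for one $\tau$, then $u=v$ a.e.\ in $S_\tau$. In particular (\ref{minimality}) implies $u=v$ a.e.\ in $S_T$.
\end{theorem}

Selection by an extremal property of the entropy goes back to the entropy rate criterion of Dafermos \cite{Da1}; see \cite{Ta} for a recent variational approach. The only earlier proof of the theorem of Blaser and Rivi\`ere that we know is their own, and it is local. They blow up $u$ at a point where the entropy production has negative density, and identify the limit by compactness and structure theorems of Lecumberry. They then lower the production by inserting the solution of a boundary value problem on a small trapezoid, for which they develop an existence and stability theory. A second blow-up, modelled on \cite{ALR}, shows that the potential of $u$ is a viscosity solution of the associated Hamilton--Jacobi equation.

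Our argument is global and needs none of these steps. We solve the equation backwards from $v(\cdot,\tau)$, obtaining a solution $w$ which reaches this state without dissipating entropy. Let $U$ and $W$ be the potentials of $u$ and $w$. At time $0$, the whole excess of the entropy of $u$ over that of $w$ lies in the set $\{U>W\}$. This set disappears by time $\tau$, and the convexity of $f$ prevents the excess from leaving through its boundary. So $u$ has to dissipate at least as much as $v$ does.

\medskip

The ingredients have been used before for other purposes. The potential of a weak solution is due to Conway and Hopf \cite{CH} and is also used in \cite{BR}. Testing the entropy production with a function of the difference between the potential and a comparison function is an idea of Ambrosio, Lecumberry and Rivi\`ere \cite{ALR} and of De Lellis, Otto and Westdickenberg \cite{DOW}, developed further in \cite{LO,CC}. These are the closest arguments to ours; they work near a point, with a smooth comparison function. Inequality (\ref{tartar}) below is familiar from Tartar's compensated compactness \cite{Tar}. Backward Hopf--Lax solutions are studied in \cite{BCJS} and, for inverse problems, in \cite{EZ}. The space-time reflection which produces them is applied to entropy functionals in \cite{BCM}. What we add is the choice of the backward solution as a global comparison function.

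\medskip

Section \ref{preliminary} recalls the classical theory of the Cauchy problem, which is the only outside result the proof needs, and records two elementary facts. Section \ref{comparison} contains the main estimate. In Section \ref{conclusion} we deduce Theorem \ref{main}.

\section{Proof of the minimality property}

\subsection{Preliminary results}\label{preliminary}

Let $L(b)=\max_a\{ab-f(a)\}$. For a Lipschitz function $Z_0$ on $\R$ put $H_0Z_0=Z_0$ and
\begin{equation}\label{hopf_lax}
H_tZ_0(x)=\min_{y\in\R}\Big\{Z_0(y)+t\,L\Big(\frac{x-y}{t}\Big)\Big\}\,,\qquad t>0\,.
\end{equation}
The following textbook facts can be found in Sections 3.3 and 3.4 of \cite{Ev} and in Chapters 6 and 11 of \cite{Da}.

\begin{theorem}[Hopf, Lax, Oleinik, Kruzhkov]\label{classical}
Let $Z_0$ be Lipschitz, and set $z_0=Z_0'$, $Z(\cdot,t)=H_tZ_0$ and $z=\partial_xZ$.
\begin{enumerate}
\item[(i)] $Z$ is Lipschitz on $\R\times[0,\infty)$ and $\partial_tZ=-f(z)$ a.e.
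\item[(ii)] $z$ is the entropy solution with datum $z_0$. It satisfies (\ref{oleinik}), $m_z\ge0$ and $z\in C([0,\infty);L^1_{loc}(\R))$. If $z_0$ has compact support, then $z$ has bounded support in each strip $S_\tau$, $\tau<\infty$.
\item[(iii)] $z$ is the only element of $L^\infty(S_\tau)$ such that
\begin{multline}\label{kruzhkov}
\int_{S_\tau}|z-a|\,\partial_t\psi+\sign(z-a)\big(f(z)-f(a)\big)\,\partial_x\psi\,dx\,dt\\
+\int_\R|z_0-a|\,\psi(\cdot,0)\,dx\ge0
\end{multline}
for all $a\in\R$ and all non-negative $\psi\in C_c^\infty(\R\times[0,\tau))$.
\end{enumerate}
\end{theorem}

We put $U_0(x)=\int_0^xu_0$ and $V(\cdot,t)=H_tU_0$, so that $v=\partial_xV$. The first lemma is the well-known fact that $V$ lies above the potential of every weak solution.

\begin{lemma}\label{potential}
For every weak solution $u$ of (\ref{scl}) there is a Lipschitz function $U$ on $\R\times[0,T)$ with
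\[
\partial_xU=u\,,\qquad\partial_tU=-f(u)\,,\qquad U(\cdot,0)=U_0\,,\qquad U\le V\,.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{potential}}]
Set $U(x,t)=U_0(x)-\int_0^tf(u(x,s))\,ds$. Taking $\psi(x,t)=\int_t^T\phi(x,s)\,ds$ in (\ref{weak}), with $\phi\in C_c^\infty(S_T)$, gives $\partial_xU=u$. So $U$ has a Lipschitz representative with the first three properties.

For each $b\in\R$ we have $\partial_tU+b\,\partial_xU=bu-f(u)\le L(b)$ a.e. Hence
\[
U(y+bt,t)\le U_0(y)+tL(b)\,,
\]
for almost every $y$ by Fubini's theorem and then for every $y$ by continuity. By (\ref{hopf_lax}), this is the inequality $U\le V$.
\end{proof}

After changing $u$ on a null set, we assume that $u(\cdot,t)=\partial_xU(\cdot,t)$ for every $t$. Since $U(\cdot,t)\to U_0$ uniformly,
\begin{equation}\label{weak_trace}
u(\cdot,t)\rightharpoonup u_0\quad\mbox{weakly$^*$ in }L^\infty(\R)\mbox{ as }t\to0^+\,.
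\end{equation}

The main estimate involves only the quadratic entropy. For a bounded function $u$ define
\[
\eta(u)=\frac{u^2}{2}\,,\qquad\xi(u)=\int_0^u af'(a)\,da\,,\qquad\mu_u=-\partial_t\eta(u)-\partial_x\xi(u)\,.
\]

\begin{lemma}\label{quadratic}
If $u\in\mathcal S$, then $\mu_u$ is locally a Radon measure in $S_T$ and
\begin{equation}\label{projection}
\mu_u^+(S_\tau)\le m_u^+(S_\tau\times\R)\,.
\end{equation}
If $z$ is the entropy solution with a compactly supported datum $z_0\in L^\infty(\R)$, then $\mu_z\ge0$ and
\begin{equation}\label{balance}
EP_\tau(z)=\mu_z(S_\tau)=\int_\R\eta(z_0)\,dx-\int_\R\eta(z(\cdot,\tau))\,dx\,.
\end{equation}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{quadratic}}]
The equation shows that $m_u$ vanishes for $|a|>\|u\|_\infty$. For $M>\|u\|_\infty$ we have, up to additive constants,
\[
\int_{-M}^Mu\wedge a\,da=Mu-\eta(u)\,,\qquad\int_{-M}^Mf(u\wedge a)\,da=Mf(u)-\xi(u)\,.
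\]
Hence $\mu_u=\int_\R m_u(\cdot,a)\,da$ is the projection of $m_u$ to the $(x,t)$-plane, which gives (\ref{projection}).

The distribution $m_z$ is non-negative and so is a measure. The same computation therefore gives $\mu_z\ge0$ and the first equality in (\ref{balance}). For the second, test $\mu_z$ with functions of $t$ increasing to the indicator of $(0,\tau)$, and use the bounded support and the $L^1$-continuity of $z$.
\end{proof}

\subsection{Comparison with the backward solution}\label{comparison}

The purpose of this section is to show that no solution in $\mathcal S$ dissipates less than $v$.

\begin{lemma}\label{key}
Let $\tau\in(0,T)$, and let $u$ be a weak solution of (\ref{scl}) such that $\mu_u$ is locally a Radon measure in $S_\tau$. Then
\[
\mu_u^+(S_\tau)\ge\mu_v(S_\tau)\,.
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{key}}]
Apply Theorem \ref{classical} to $Z_0(x)=-V(-x,\tau)$, whose derivative $v(-x,\tau)$ has compact support. For $0\le t\le\tau$ set
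\[
W(x,t)=-Z(-x,\tau-t)\,,\qquad w(x,t)=z(-x,\tau-t)\,,
\]
and write $W_0$, $w_0$ for their values at $t=0$. Then $\partial_xW=w$, $\partial_tW=-f(w)$ and $W(\cdot,\tau)=V(\cdot,\tau)$. The reflection reverses the sign of both derivatives in the definition of $\mu_z$. So Lemma \ref{quadratic} gives
\begin{equation}\label{backward_balance}
\mu_w\le0\,,\qquad-\mu_w(S_\tau)=\int_\R\eta(v(\cdot,\tau))\,dx-\int_\R\eta(w_0)\,dx\,.
\end{equation}
Choose $R$ such that $v=w=0$ for $|x|\ge R$ and $0\le t\le\tau$. We claim that
\begin{equation}\label{order}
U_0\ge W_0\,,\qquad\mbox{while}\qquad U\le W\ \mbox{ if }t=\tau\mbox{ or }|x|\ge R\,.
\end{equation}

\noindent\textbf{Proof of (\ref{order}).} Formula (\ref{hopf_lax}), used first for $Z$ and then for $V$, gives
\[
W_0(x)=\max_{y\in\R}\Big\{V(y,\tau)-\tau L\Big(\frac{y-x}{\tau}\Big)\Big\}\le U_0(x)\,.
\]
The function $V-W$ vanishes at $t=\tau$. It also vanishes for $|x|\ge R$, since its time derivative $f(w)-f(v)$ is zero there. As $U\le V$ by Lemma \ref{potential}, the claim follows.

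\medskip

Fix a smooth non-decreasing function $\theta$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. For $n\in\mathbb N$ put
\[
\varphi=\theta\big(n(U-W)\big)\,.
\]
This function is Lipschitz and takes values in $[0,1]$. By (\ref{order}), it vanishes for $|x|\ge R$ and for $t$ close to $\tau$. Almost everywhere in $S_\tau$ we have
\begin{equation}\label{sign}
\big(\eta(u)-\eta(w)\big)\partial_t\varphi+\big(\xi(u)-\xi(w)\big)\partial_x\varphi
=n\,\theta'\big(n(U-W)\big)\,Q\ \ge0\,,
\end{equation}
because $f'$ is increasing and therefore
\begin{equation}\label{tartar}
\begin{split}
Q&:=(u-w)\big(\xi(u)-\xi(w)\big)-\big(f(u)-f(w)\big)\big(\eta(u)-\eta(w)\big)\\
&\phantom{:}=\frac12\int_w^u\!\!\int_w^u(a-b)\big(f'(a)-f'(b)\big)\,da\,db\ \ge0\,.
\end{split}
\end{equation}

For $0<h<\tau/2$ let $\zeta_h(t)=\min\{1,(t-h)^+/h\}$. The product $\zeta_h\varphi$ is Lipschitz with compact support in $S_\tau$. Its mollifications converge uniformly and their gradients converge in $L^1$, so it is an admissible test function for the measures $\mu_u$ and $\mu_w$. Using $0\le\zeta_h\varphi\le1$, $\mu_w\le0$ and then (\ref{sign}), we obtain
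\begin{align*}
\mu_u^+(S_\tau)-\mu_w(S_\tau)&\ge\int_{S_\tau}\zeta_h\varphi\,d(\mu_u-\mu_w)\\
&=\int_{S_\tau}\big(\eta(u)-\eta(w)\big)\partial_t(\zeta_h\varphi)+\big(\xi(u)-\xi(w)\big)\partial_x(\zeta_h\varphi)\,dx\,dt\\
&\ge\frac1h\int_h^{2h}\!\!\int_{-R}^R\varphi\,\big(\eta(u)-\eta(w)\big)\,dx\,dt\,.
\end{align*}

We now let $h\to0^+$. As $t\to0^+$ we have $\varphi(\cdot,t)\to\varphi(\cdot,0)$ uniformly and $w(\cdot,t)\to w_0$ in $L^1$. For $u$ we use $\eta(u)\ge\eta(u_0)+u_0(u-u_0)$, where the last term contributes nothing in the limit by (\ref{weak_trace}). This yields
\[
\mu_u^+(S_\tau)-\mu_w(S_\tau)\ge\int_\R\theta\big(n(U_0-W_0)\big)\big(\eta(u_0)-\eta(w_0)\big)\,dx\,.
\]

Next we let $n\to\infty$. The factor $\theta(n(U_0-W_0))$ tends to $1$ on $\{U_0>W_0\}$. By (\ref{order}), the complement of this set is $\{U_0=W_0\}$, and there the derivatives $u_0$ and $w_0$ agree almost everywhere. Dominated convergence gives
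\[
\mu_u^+(S_\tau)-\mu_w(S_\tau)\ge\int_\R\eta(u_0)\,dx-\int_\R\eta(w_0)\,dx\,.
\]
Subtracting the identity in (\ref{backward_balance}) and using (\ref{balance}) for $v$, we arrive at
\[
\mu_u^+(S_\tau)\ge\int_\R\eta(u_0)\,dx-\int_\R\eta(v(\cdot,\tau))\,dx=\mu_v(S_\tau)\,.\qedhere
\]
\end{proof}

\subsection{Proving that a minimizer is entropic}\label{conclusion}

Lemma \ref{key} will show that a minimizer satisfies $m_u\ge0$ in the open strip. Since (\ref{weak}) prescribes the initial datum only weakly, a routine step is needed before Kruzhkov's uniqueness theorem applies.

\begin{lemma}\label{identification}
If a weak solution $u$ of (\ref{scl}) satisfies $m_u\ge0$ in $S_\tau\times\R$, then $u=v$ a.e.\ in $S_\tau$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma \ref{identification}}]
Since $m_u(\cdot,a)$ is continuous in $a$, for every $a$ we have
\[
\partial_t|u-a|+\partial_x\big[\sign(u-a)(f(u)-f(a))\big]=-2\,m_u(\cdot,a)\le0\quad\mbox{in }S_\tau\,.
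\]
Almost every $s\in(0,\tau)$ is a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1_{loc}(\R)$. For such an $s$ and for $\psi$ as in (\ref{kruzhkov}), test this inequality with $\psi\,\min\{1,(t-s)^+/h\}$ and let $h\to0^+$. The result is (\ref{kruzhkov}) for $u$, with initial time $s$ and datum $u(\cdot,s)$. By Theorem \ref{classical}(iii),
\[
u(\cdot,t)=\partial_xH_{t-s}\big(U(\cdot,s)\big)\quad\mbox{a.e.\ in }\R\times(s,\tau)\,.
\]
By (\ref{hopf_lax}) and the Lipschitz continuity of $U$ and $V$,
\[
\big\|H_{t-s}\big(U(\cdot,s)\big)-V(\cdot,t)\big\|_\infty\le\|U(\cdot,s)-U_0\|_\infty+\|V(\cdot,t-s)-V(\cdot,t)\|_\infty\le Cs\,.
\]
Letting $s\to0^+$ gives $u=\partial_xV=v$ in $S_\tau$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By (\ref{balance}), the non-negative measure $m_v$ has mass at most $\int_\R\eta(u_0)\,dx$. In particular $v\in\mathcal S$. For $u\in\mathcal S$, Lemmas \ref{quadratic} and \ref{key} give
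\[
m_u^+(S_\tau\times\R)\ge\mu_u^+(S_\tau)\ge\mu_v(S_\tau)=EP_\tau(v)\,.
\]
Adding $m_u^-(S_\tau\times\R)$ to both ends proves (\ref{main_inequality}).

If $EP_\tau(u)\le EP_\tau(v)$, then (\ref{main_inequality}) and $EP_\tau(v)<\infty$ force $m_u^-(S_\tau\times\R)=0$. Lemma \ref{identification} then shows that $u=v$ a.e.\ in $S_\tau$. Under (\ref{minimality}), taken with $\tilde u=v$, this holds for every $\tau<T$. Hence $u$ is the entropy solution.
\end{proof}

\begin{remark}
Lemma \ref{key} only requires $\mu_u$ to be a measure, and it gives $|\mu_u|(S_\tau)\ge|\mu_v|(S_\tau)+\mu_u^-(S_\tau)$. For bounded weak solutions, $\mu_u\ge0$ implies $m_u\ge0$ by the single entropy theorem \cite{Pa,DOW,CC}. So $v$ is also the unique minimizer of the smaller functional $|\mu_u|(S_\tau)$. The single entropy theorem plays no part in the proof of Theorem \ref{main}.
\end{remark}

\end{document}
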